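\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{warning}[equation]{Warning}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\sCat}{\mathsf{sCat}}
\newcommand{\coef}[2]{\langle #1,#2\rangle}

\title{Retracts of cubes are classified by meanders}
\author{Claude}
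\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the idempotent completion of the category $\square$ of Gray cubes, which Campion showed to contain Joyal's category $\Theta$. A strict $\omega$-category is a retract of a cube if and only if it comes from a finite strong Steiner complex and admits lax transformations $\const\Rightarrow\id\Rightarrow\const$. Up to isomorphism, these $\omega$-categories correspond bijectively to the Sturm meanders of the theory of scalar parabolic equations. Those with $2n+1$ generators are retracts of $\square^n$, and those of dimension at most $N$ are exactly the retracts of lax grids with $N$ factors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Gray tensor powers $\square^n=[1]^{\otimes n}$ of the arrow category span a full subcategory $\square$ of the category $\sCat_\omega$ of strict $\omega$-categories. Let $\widetilde\square$ be its idempotent completion. Campion \cite{campion}, extending a $2$-dimensional result of Campbell and Maehara, proved that $\widetilde\square$ is closed under suspensions and under wedge sums at the natural base points. It therefore contains Joyal's category $\Theta$, and it follows that cubes are dense in $(\infty,\infty)$-categories. This fact underlies his construction of the weak Gray tensor product \cite{campion-gray}.

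More objects of $\widetilde\square$ have been found since. Street's orientals are retracts of cubes; see Masuda \cite[\S A.3]{masuda} and Gepner and Heine \cite[\S 2.8]{gh}. The latter authors also show that the objects of $\Theta$ are retracts of orientals. The \emph{lax grids} $[m_1]\otimes\cdots\otimes[m_N]$, on which Keidar and Neuhauser base a model of $(\infty,N)$-categories \cite{kn}, belong to $\widetilde\square$ as well. Each of these results concerns a particular family of shapes. The purpose of this note is to find all the objects of $\widetilde\square$.

\begin{thm*}[Corollary \ref{cor:main}]\leavevmode
\begin{enumerate}
\item A strict $\omega$-category $X$ is a retract of a cube if and only if it comes from a finite strong Steiner complex and there are objects $\bot,\top\in X$ and lax transformations
\[\const_\bot\Rightarrow\id_X\Rightarrow\const_\top.\]
\item Such an $X$ has an odd number $2n+1$ of generators, and is a retract of $\square^n$. The isomorphism classes with $2n+1$ generators are in bijection with the Sturm meanders on $2n+1$ points.
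\item For $N\in\nats$, the $N$-categories in $\widetilde\square$ are exactly the retracts of the grids $[m_1]\otimes\cdots\otimes[m_N]$.
\end{enumerate}
\end{thm*}

A meander records how a simple plane curve crosses a line, and it is \emph{Sturm} if certain winding numbers are nonnegative (Definition \ref{def:meander}). Here is the meander of $\square^2$. Its points are the nine generators, written as words in the generators $0,e,1$ of $[1]$:
\[
\begin{tikzpicture}[scale=0.9]
\draw[gray] (-0.6,0)--(8.6,0);
\foreach \pa/\pb in {0/5,1/4,2/3,6/7}
  \draw[thick] (\pa,0) arc[start angle=180,end angle=0,
     x radius={(\pb-\pa)/2},y radius={0.25+(\pb-\pa)/5}];
\foreach \pa/\pb in {1/2,3/8,4/7,5/6}
  \draw[thick] (\pa,0) arc[start angle=180,end angle=360,
     x radius={(\pb-\pa)/2},y radius={0.25+(\pb-\pa)/5}];
\foreach \lab [count=\pos from 0] in {00,0e,01,e1,ee,e0,10,1e,11}
  \node[fill=white,inner sep=1.5pt] at (\pos,0) {$\lab$};
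\end{tikzpicture}
\]
Sturm meanders come from dynamics. Fusco and Rocha \cite{fusco-rocha} attached one to each dissipative equation $u_t=u_{xx}+f(x,u,u_x)$ on an interval with Neumann boundary conditions and hyperbolic equilibria, and Fiedler and Rocha \cite{fr-real} showed that all of them occur. From that subject we borrow the definition and the operation of removing a \emph{nose} (see e.g.\ \cite{fr-design}). We use none of its theorems.

As in \cite{campion}, our retractions are built one tensor factor at a time. A general object of $\widetilde\square$ is neither a wedge sum nor a suspension, however, and we carry out the induction on meanders instead. After giving the definitions in Section \ref{sec:defs}, we reduce the theorem to two statements in Section \ref{sec:main}. The first, proved in Section \ref{sec:collapse}, says that an $\omega$-category satisfying the condition in (1) is determined by a meander, and that removing a nose yields a retract. The second, proved in Section \ref{sec:fold}, says that every nontrivial Sturm meander arises by removing noses from a cylinder on a simpler one. Weak higher categories appear only in Section \ref{subsec:weak}. Appendix \ref{sec:app} supplies a lemma on retracts of Steiner complexes.

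\subsection{Notation}
We write $\sCat_N$ for the $1$-category of strict $N$-categories and $\Cat_N$ for the $(\infty,1)$-category of $(\infty,N)$-categories, where $N\in\nats\cup\{\omega\}$. The Gray tensor product is denoted $\otimes$, with its factors ordered so as to match the tensor product of chain complexes. By a \emph{lax transformation} between functors $X\to Y$ we mean a functor $[1]\otimes X\to Y$ restricting to them at $0$ and $1$. Many authors call this oplax; the cubes do not depend on the convention.

\section{Bounded complexes and meanders}\label{sec:defs}

In this section we introduce the two kinds of objects to be compared. We first recall Steiner's theory \cite{steiner}.

\begin{Def}
A \emph{complex} is a nonnegatively graded chain complex $A$ of abelian groups, with an augmentation $\varepsilon:A_0\to\ints$ and a submonoid of \emph{positive} chains in each degree. A linear map is positive if it preserves positive chains. \emph{Morphisms} are positive chain maps preserving $\varepsilon$.

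Suppose that $A$ has a finite homogeneous basis generating the positive chains. This basis is unique, and we call its elements \emph{cells}. Write $\coef cb$ for the coefficient of the cell $b$ in the chain $c$. Write $dc=d^+c-d^-c$, where $d^\pm c$ are positive with disjoint supports. The cells occurring in $d^+a$ and $d^-a$ are the \emph{positive} and \emph{negative faces} of the cell $a$, and $a$ is a \emph{coface} of each of them. \emph{Steiner's preorder} is generated by placing each cell after its negative faces and before its positive faces. We call $A$ a \emph{finite strong Steiner complex} if this preorder is a partial order and $A$ is \emph{unital}, meaning that $\varepsilon((d^-)^ka)=\varepsilon((d^+)^ka)=1$ for every $k$-dimensional cell $a$.
\end{Def}

Steiner defines a functor $\nu$ from complexes to $\sCat_\omega$. It is fully faithful on strong Steiner complexes, and for such a complex $A$ the $\omega$-category $\nu A$ is free, with one generator for each cell \cite[Proposition 3.7, Theorems 5.6 and 6.1]{steiner}. Strong Steiner complexes are closed under the tensor product \cite[Example 3.10]{steiner}, and on them $\nu$ carries it to the Gray tensor product \cite[Appendix A]{ara-malt}. We also write $[m]$ for the complex with vertices $v_0,\dots,v_m$ and edges $e_1,\dots,e_m$, where $de_j=v_j-v_{j-1}$. Thus $\square^n=\nu([1]^{\otimes n})$.

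\begin{obs}\label{obs:basic}
Let $A$ be a complex with a finite basis.
\begin{enumerate}
\item For a set $T$ of cells, let $\pi_T$ be the projection onto its span. The map
\[d\pi_T-\pi_Td=\pi_{T^c}\,d\,\pi_T-\pi_T\,d\,\pi_{T^c}\]
is positive if and only if $T$ is downward closed for Steiner's preorder.
\item Suppose that $A$ is strong Steiner. By unitality, every cell of positive dimension has faces of both signs. Hence a positive cycle of positive degree is zero, since a positive face of a maximal cell in its support could not cancel.
\end{enumerate}
\end{obs}

\begin{Def}\label{def:bounded}
For a vertex $v$, let $c_v:A\to A$ be $a\mapsto\varepsilon(a)v$ in degree $0$, and zero in higher degrees. A finite strong Steiner complex $A$ is \emph{bounded} if there are vertices $\bot,\top$ and positive maps $h,\bar h:A\to A$ of degree $1$ such that
\[dh+hd=\id-c_\bot,\qquad d\bar h+\bar hd=c_\top-\id.\]
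\end{Def}

A morphism $[1]\otimes A\to A$ amounts to two morphisms $f_0,f_1:A\to A$ and a positive chain homotopy from $f_0$ to $f_1$. So $A$ is bounded exactly when $\nu A$ admits lax transformations $\const_\bot\Rightarrow\id\Rightarrow\const_\top$.

Replacing $d$ by $-d$ reverses Steiner's order and exchanges $(\bot,h)$ with $(\top,\bar h)$. We refer to this as \emph{duality}.

\begin{lem}\label{lem:retract}
Let $i:A\to B$ and $r:B\to A$ be morphisms with $ri=\id$. If $B$ is bounded, then so is $A$, with homotopies $rhi$ and $r\bar hi$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:app}, $A$ is a finite strong Steiner complex. For a vertex $v$ of $B$, the chain $r(v)$ is a vertex and $rc_vi=c_{r(v)}$. The two identities follow.
\end{proof}

\begin{eg}\label{eg:non}
Take vertices $0,a,b,1$ and edges
\[s:0\to a,\quad s':a\to1,\quad t:0\to b,\quad t':b\to1,\quad x_0,x_1:a\to b.\]
Add $2$-cells $F_j,G_j$ for $j=0,1$ and a $3$-cell $K$, with
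\[dF_j=t-s-x_j,\qquad dG_j=x_j+t'-s',\qquad dK=F_1+G_1-F_0-G_0.\]
This is a strong Steiner complex. Like a cube, it consists of one cell and its iterated faces, and its order is linear:
\[0<s<a<s'<G_0<x_0<F_0<K<G_1<x_1<F_1<t<b<t'<1.\]
But it is not bounded. We would have $\bot=0$ and $ha=s$, so $dhx_j=x_j+s-hb$. The coefficients of $t$ and $t'$ on the right are $\le0$, which forces $hx_j=0$. Then $hb=s+x_j$ for both values of $j$, which is absurd.
\end{eg}

We turn to meanders. The following agrees with the definition of Sturm meanders in \cite[\S2]{rocha-fiedler}.

\begin{Def}\label{def:meander}
Let $M$ be a set of $2n+1$ \emph{points} with two linear orders, the \emph{line order} $<$ and the \emph{curve order}, which have the same first point and the same last point. List the points as $z_0,\dots,z_{2n}$ in the curve order. The pairs $\{z_{2j},z_{2j+1}\}$ are the \emph{upper arcs}, and the pairs $\{z_{2j+1},z_{2j+2}\}$ are the \emph{lower arcs}. We call $M$ a \emph{meander} if no two upper arcs cross and no two lower arcs cross, where $\{a,c\}$ and $\{b,d\}$ cross if $a<b<c<d$. Words such as ``left'' and ``before'' refer to the line order.

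The \emph{index} of a point is determined by three rules. The first point has index $0$. The right end of an upper arc has index one more than its left end. The left end of a lower arc has index one more than its right end. A meander is \emph{Sturm} if all indices are $\ge0$, and its \emph{dimension} is the largest index.
\end{Def}

\begin{Def}
A \emph{nose} of a meander is a pair of points which are consecutive in both orders, neither of them being the first or the last point. A \emph{reduction} of $M$ is a subset, with the two induced orders, obtained by successively removing zero or more noses.
\end{Def}

\begin{lem}\label{lem:nose}
A reduction of a meander is a meander, and its points keep their indices. Every meander with at least five points has a nose which is a lower arc. The last point of a meander has index $0$.
\end{lem}
\begin{proof}
Reversing both orders exchanges upper and lower arcs and respects the rules for differences of indices. So it suffices to treat the removal of a lower nose $y<x$. Let $\{p,y\}$ and $\{q,x\}$ be the upper arcs at its ends. As they do not cross, we are in one of the cases
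\begin{equation}\label{eq:cases}
\text{(a) } p<y<x<q,\qquad \text{(b) } q<p<y<x,\qquad \text{(c) } y<x<q<p.
\end{equation}
The removal replaces these two arcs by $\{p,q\}$. No other upper arc separates $p$ from $y$, or $y$ from $x$, or $x$ from $q$, so none crosses $\{p,q\}$. If $x$ has index $j$, then the indices of $(p,q)$ in the three cases are $(j,j+1)$, $(j,j-1)$ and $(j+2,j+1)$. These obey the rule for the new arc.

The lower arc whose right end comes first joins consecutive points. If there are at least two lower arcs, it avoids the last point, and so is a nose. The final claim thus reduces to meanders with one or three points, where it is clear.
\end{proof}

\begin{Def}\label{def:cyl}
Let $W$ be a meander and $m\in\nats$. The \emph{cylinder} $C_mW$ consists of copies $W^0<W^1<\dots<W^{2m}$ of $W$, with the line order reversed on the odd copies. Write $z^j$ for the copy of $z$ in $W^j$. The curve order is obtained from that of $W$ by replacing each $z$ with the string $z^0,\dots,z^{2m}$ if its index is even, and with the reverse string if its index is odd.

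Thus the upper arcs are the pairs $\{z^{2j},z^{2j+1}\}$ and the copies in $W^{2m}$ of the upper arcs of $W$. The lower arcs are the pairs $\{z^{2j+1},z^{2j+2}\}$ and the copies in $W^0$ of the lower arcs of $W$. In particular $C_mW$ is a meander.
\end{Def}

\section{The main theorem}\label{sec:main}

The classification rests on the following two results. The first translates from algebra to meanders, and the second is purely combinatorial. We will see that the vertices $\bot,\top$ of a bounded complex are unique. We call a retract \emph{bipointed} if both of its structure maps preserve them.

\begin{thm}\label{thm:collapse}
The cells of a bounded complex $A$ are the points of a Sturm meander $M(A)$, whose line order is Steiner's order, and in which the index of a cell is its dimension. Moreover:
\begin{enumerate}
\item Bounded complexes $A,B$ are isomorphic if and only if $M(A)\cong M(B)$.
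\item Every reduction of $M(A)$ is the meander of a bipointed retract of $A$.
\item The complex $[m]\otimes A$ is bounded, and $M([m]\otimes A)\cong C_mM(A)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:fold}
Let $M$ be a Sturm meander of dimension $N$ with $2n+1\ge3$ points. Up to isomorphism:
\begin{enumerate}
\item $M$ is a reduction of $C_1W$ for some Sturm meander $W$ with $2n-1$ points.
\item $M$ is a reduction of $C_mZ$ for some $m$ and some Sturm meander $Z$ of dimension $<N$.
\end{enumerate}
\end{thm}

We postpone the proofs to Sections \ref{sec:collapse} and \ref{sec:fold}, and derive the theorem of the introduction.

\begin{cor}\label{cor:main}\leavevmode
\begin{enumerate}
\item The functor $\nu$ restricts to an equivalence from the category of bounded complexes to $\widetilde\square$.
\item The assignment $A\mapsto M(A)$ is a bijection between isomorphism classes of bounded complexes and of Sturm meanders. If $A$ has $2n+1$ cells, then it is a bipointed retract of $[1]^{\otimes n}$.
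\item For $N\in\nats$, the category $\widetilde\square\cap\sCat_N$ is the idempotent completion of the full subcategory of grids $[m_1]\otimes\cdots\otimes[m_N]$, where $m_j\in\nats$.
\end{enumerate}
\end{cor}
\begin{proof}
We begin with (2). We claim that every Sturm meander $M$ with $2n+1$ points is the meander of a bipointed retract of $[1]^{\otimes n}$. This is clear for $n=0$. For $n>0$, choose $W$ as in Theorem \ref{thm:fold}(1). By induction $W\cong M(B)$ for a bipointed retract $B$ of $[1]^{\otimes(n-1)}$. By Theorem \ref{thm:collapse}(2) and (3), $M$ is the meander of a bipointed retract of $[1]\otimes B$, hence of $[1]^{\otimes n}$. This proves the claim, and (2) follows by Theorem \ref{thm:collapse}(1).

In particular $\nu$ sends bounded complexes into $\widetilde\square$. Conversely, an idempotent on $\square^n$ comes from an idempotent on $[1]^{\otimes n}$, by full faithfulness. The latter splits through its image $A$, so the former splits through $\nu A$. The complex $[1]^{\otimes n}$ is bounded by Theorem \ref{thm:collapse}(3), and so $A$ is bounded by Lemma \ref{lem:retract}. This proves (1).

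For (3), repeat the first paragraph using Theorem \ref{thm:fold}(2) and induction on $N$, noting that a Sturm meander of dimension $0$ is a point. This shows that a bounded complex of dimension $\le N$ is a retract of a grid with $N$ factors. Conversely, such a grid is bounded by Theorem \ref{thm:collapse}(3), and has dimension $\le N$.
\end{proof}

\begin{warning}
The exponent $n$ in (2) is the best possible in terms of the number of cells. Indeed, $[n]$ and the $n$-globe have $2n+1$ cells, and neither embeds in $\square^{n-1}$. An individual object may be a retract of a much smaller cube, as the orientals are \cite{gh}. We do not determine the smallest such cube for each object.
\end{warning}

As a first use of the criterion, we obtain a converse to Campion's theorem on suspensions. Recall that $\Sigma X$ has two objects, and that $X$ is its only nontrivial hom-category.

\begin{cor}
A strict $\omega$-category $X$ lies in $\widetilde\square$ if and only if $\Sigma X$ does.
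\end{cor}
\begin{proof}
The forward direction follows from \cite[Theorem 3.2]{campion}, which exhibits $\Sigma\square^n$ as a retract of $\square^{n+1}$. Suppose that $\Sigma X\cong\nu A$ with $A$ bounded. Then $A$ has just two vertices, and every edge has boundary $\top-\bot$. Set $B_k=A_{k+1}$, with augmentation $1$ on each edge of $A$. Then $B$ is a finite strong Steiner complex, and $\nu B$ is the hom-category of $\nu A$ from $\bot$ to $\top$, namely $X$. The chains $h\top$ and $\bar h\bot$ are single edges of $A$, hence vertices of $B$. With these vertices, the restrictions of $h$ and $\bar h$ show that $B$ is bounded.
\end{proof}

For instance, no iterated suspension of Example \ref{eg:non} is a retract of a cube.

\subsection{Applications to weak $(\infty,N)$-categories}\label{subsec:weak}

No new retracts appear in the weak setting.

\begin{cor}
The retracts of cubes in $\Cat_\omega$ are exactly the objects $\nu A$ with $A$ bounded. Their equivalence classes correspond bijectively to Sturm meanders. Under this bijection, the retracts of grids with $N$ factors correspond to the Sturm meanders of dimension $\le N$.
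\end{cor}
\begin{proof}
As in \cite{campion}, we use that the gaunt $\omega$-categories form a full subcategory of both $\sCat_\omega$ and $\Cat_\omega$. This subcategory contains the cubes and is closed under retracts in $\sCat_\omega$, so it contains the grids too. A retract of a cube or grid in $\Cat_\omega$ therefore splits a strict idempotent, which also has a gaunt splitting. Splittings are unique up to isomorphism in the homotopy category. Now apply Corollary \ref{cor:main}.
\end{proof}

\begin{rmk}
The category $\widetilde\square\cap\sCat_N$ contains $\Theta_N$ by \cite{campion}, so it is dense in $\Cat_N$. Corollary \ref{cor:main}(3) identifies it with the idempotent completion of the site of Keidar and Neuhauser \cite{kn}. In particular we recover their result that the grids of dimension $\le N$ are dense in $\Cat_N$.
\end{rmk}

\section{Collapses}\label{sec:collapse}

In this section we prove Theorem \ref{thm:collapse}. Here is the plan. The homotopy $h$ divides the cells other than $\bot$ into two halves $P$ and $Q$ (Lemma \ref{lem:PQ}). The last cell of $P$ can be cancelled against a cell of $Q$, leaving a smaller bounded complex (Lemmas \ref{lem:collapse} and \ref{lem:last}). By induction, Steiner's order is linear (Lemma \ref{lem:linear}), and $P$ and $Q$ are the left and right ends of a system of noncrossing arcs (Lemma \ref{lem:arcs}). These are the lower arcs, and the upper arcs come from $\bar h$ by duality. Finally we show that a cancellation removes a nose, and that the arcs contain enough information to undo it (Lemma \ref{lem:splice}).

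Throughout the section, $A$ is a bounded complex.

\begin{lem}\label{lem:PQ}
The vertex $\bot$ and the map $h$ are unique, and $h\bot=0$ and $h^2=0$. Let $P$ be the set of cells occurring in some $ha$, and let $Q$ be the set of cells $a$ with $ha\ne0$. Then the set of all cells is $\{\bot\}\sqcup P\sqcup Q$, and $h:\ints Q\to\ints P$ is an isomorphism with inverse $\pi_Qd$.
\end{lem}
\begin{proof}
Let $(\bot',h')$ be another choice. Then $h\bot'+h'\bot$ is a positive cycle, so both terms vanish by Observation \ref{obs:basic}(2). As $dh\bot'=\bot'-\bot$, we get $\bot'=\bot$ and $h\bot=h'\bot=0$. Now
\[dhh'-hh'd=(\id-c_\bot)h'-h(\id-c_\bot)=h'-h.\]
So the positive map $hh'+h'h$ commutes with $d$. By induction on dimension it sends each cell to a positive cycle, hence to zero. Thus $hh'=0$ and $h=h'$.

By positivity, $h^2=0$ implies that $h$ kills every cell of $P$. Conversely, if $h$ kills a cell $a$, then $a=c_\bot a+hda$, so $a=\bot$ or $a\in P$. Finally, for $a\in Q$ we have $\pi_Qdha=\pi_Q(a-c_\bot a-hda)=a$, and for $a\in P$ we have $h\pi_Qda=hda=a$.
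\end{proof}

In particular $A$ has $2n+1$ cells, where $n=|P|=|Q|$. Dually, $\bar h$ gives a partition $\{\top\}\sqcup\bar P\sqcup\bar Q$.

\begin{Def}
A pair $(y,x)\in P\times Q$ is \emph{collapsible} if $d^+y=x$ and no cell other than $y$ has $x$ as a positive face. In this case we write
\[dy=x-u,\qquad \coef{da}{x}=\coef ay-\zeta(a).\]
Here $u$ is a nonzero positive chain supported before $y$, and $\zeta$ is a linear functional which is nonnegative on cells and supported after $x$.
\end{Def}

The next construction is the usual Gaussian elimination for based chain complexes. For a collapsible pair it preserves positivity.

\begin{lem}\label{lem:collapse}
Let $(y,x)$ be collapsible. The remaining cells form the basis of a bounded complex $A'$, which is a retract of $A$ via
\[\iota(a)=a+\zeta(a)y,\qquad \rho(a)=a,\quad\rho(y)=0,\quad\rho(x)=u\qquad(a\ne x,y).\]
Its differential is $d'a=\rho da$. For cells $a,b$ of $A'$, we have $\coef{d'a}b=\coef{da}b$ whenever either side is $>0$. The order of $A'$ is contained in that of $A$, and $P'=P\setminus\{y\}$.
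\end{lem}
\begin{proof}
Let $Ha=\coef ax\,y$. Then $\rho\iota=\id$, and $\iota\rho=\id-dH-Hd$ is a chain map. So $d'=\rho d\iota$ is a differential for which $\iota$ and $\rho$ are morphisms. By Lemma \ref{lem:retract}, $A'$ is bounded. Since $\rho dy=0$, we have $d'a=\rho da$, that is,
\begin{equation}\label{eq:dprime}
\coef{d'a}b=\coef{da}b-\zeta(a)\coef ub.
\end{equation}
If the last term is nonzero, then $b<y<x<a$ in $A$, and both coefficients are $\le0$. This proves the claims about coefficients and orders. As $hy=0$ and $x\notin P$, the chain $h'a=\rho h\iota a$ is $ha$ with $y$ erased. So $P'\subseteq P\setminus\{y\}$, and both sets have $n-1$ elements.
\end{proof}

\begin{lem}\label{lem:last}
Let $y$ be the last cell of $P$ in some linear extension of Steiner's order. Then there is a collapsible pair $(y,x)$.
\end{lem}
\begin{proof}
Let $T$ be the set of cells before $y$ in the extension, and let $H=\pi_{T^c}h$. Then $Ha=\xi(a)y$, where $\xi(a)=\coef{ha}y$. The map
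\[g=\id-dH-Hd=\pi_T+\pi_{T^c}c_\bot+(d\pi_T-\pi_Td)h\]
is positive by Observation \ref{obs:basic}(1). Choose a cell $x$ with $\xi(x)>0$, so that $x\in Q$. As $gx=x-\xi(x)dy$ is positive and $d^+y\ne0$, we get $\xi(x)=1$ and $d^+y=x$. In particular $x$ is unique, so $\xi=\coef{-}{x}$. For a cell $a\ne y$ of the same dimension as $y$, positivity of $ga=a-\coef{da}x\,y$ gives $\coef{da}x\le0$.
\end{proof}

Linearity of Steiner's order is known for cubes \cite[Lemma A.3.3]{masuda}, and there is a similar result for acyclic molecules in \cite{hadzi}. Here we deduce it from boundedness.

\begin{lem}\label{lem:linear}
Steiner's order on $A$ is linear. If $(y,x)$ is collapsible, then $x$ is the successor of $y$.
\end{lem}
\begin{proof}
We induct on the number of cells. Suppose that $a$ and $b$ are incomparable. Choose a linear extension which lists first the cells strictly below $a$ or $b$, then $a$ and $b$, and then the rest. We may list $a$ and $b$ in either order.

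Suppose that a cell of $P$ comes after both. Then Lemma \ref{lem:last} gives a collapsible pair after both, and $a,b$ remain incomparable in $A'$, contrary to the inductive hypothesis. So no cell of $P$ comes after both. Dually, no cell of $\bar P$ comes before both.

As $P\neq\emptyset$, a cell of maximal dimension is not a vertex. It is killed by $h$ and $\bar h$, so it lies in $P\cap\bar P$. It must therefore be $a$ or $b$; say it is $a$. Listing $b$ before $a$, we obtain a collapsible pair $(a,x_+)$. Listing $a$ before $b$, we obtain a dually collapsible pair $(a,x_-)$. Thus $da=x_+-x_-$, and $b\ne x_\pm$. Both collapses give the same complex, namely the quotient of $A$ which kills $a$ and identifies $x_-$ and $x_+$ to one cell $x$. There $b$ is comparable with $x$, by induction. If $b<x$, the first collapse shows that $b<x_-<a$ in $A$. If $x<b$, the second shows that $a<x_+<b$. Either way we have a contradiction.

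Now let $(y,x)$ be collapsible, and let $z$ be the successor of $y$. Then $y<z$ is a generating relation, so either $z=x$ or $y$ is a negative face of $z$. In the second case $0=\coef{ddz}x$ gives $\zeta(dz)=\coef{dz}y<0$. So $z$ has a negative face $w$ with $\zeta(w)>0$. Then $y<x<w<z$, which is impossible.
\end{proof}

Part (1) of the next lemma is an algebraic counterpart of the minimax property of Sturm attractors \cite{rocha-fiedler}.

\begin{lem}\label{lem:arcs}
The first cell of $A$ is $\bot$. There is a unique partition of the other cells into noncrossing pairs $y<x$ with $y\in P$ and $x\in Q$. For each such pair:
\begin{enumerate}
\item $\coef{dy}x=1$, the last face of $y$ is $x$, and the first coface of $x$ is $y$.
\item $\coef{hx}y=1$, the last cell occurring in $hx$ is $y$, and $x$ is the first cell $a$ with $\coef{ha}y\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
A noncrossing pairing is determined by its set of left ends, by matching parentheses. We prove the first sentence, the existence of the pairing, and (1) by induction on $n$, the case $n=0$ being trivial. Let $y$ be the last cell of $P$, and collapse the pair $(y,x)$ of Lemma \ref{lem:last}. These two cells are consecutive, and $y$ is not first because it has a negative face. So $\bot$ is first, and adding $(y,x)$ to the pairing for $A'$ gives the pairing for $A$. The pair $(y,x)$ satisfies (1) because it is collapsible.

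Let $(y_1,x_1)$ be another pair. Statement (1) concerns only the positive faces of $y_1$ and the cells having $x_1$ as a positive face. It holds in $A'$, so by Lemma \ref{lem:collapse} we need only consider incidences with $x$ or $y$. By collapsibility there are two possibilities. If $x_1$ is a positive face of $x$, there is nothing to check, as $y_1<y<x$. If $y$ is a positive face of $y_1$, then $0=\coef{ddy_1}x$ gives $\zeta(dy_1)>0$. So $y_1$ has a positive face $w>x$, and $y<w\le x_1$ by induction. This proves (1).

For (2), enumerate the pairs as $(y_i,x_i)$, and write $i\preceq j$ if $y_i\le y_j$ and $x_i\le x_j$. By (1), the matrix $\coef{dy_j}{x_i}$ has diagonal entries $1$ and vanishes unless $i\preceq j$. The same is then true of its inverse, which is $\coef{hx_j}{y_i}$ by Lemma \ref{lem:PQ}.
\end{proof}

We call these pairs the \emph{lower arcs} of $A$. By (1), a lower arc joining consecutive cells is collapsible.

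Dually, $\top$ is the last cell, and the other cells are partitioned into noncrossing \emph{upper arcs} $a<b$, with $a\in\bar Q$ and $b\in\bar P$. For an upper arc $a<b$, the dual of Lemma \ref{lem:arcs} says that
\begin{equation}\label{eq:upper}
\begin{gathered}
db=-a+(\text{cells after }a),\qquad \bar ha=b+(\text{cells after }b),\\
\coef{dz}a=0\ \text{ for } z>b,\qquad \coef{\bar hz}b=0\ \text{ for } z>a.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:splice}
Let $y<x$ be a lower arc joining consecutive cells, with $x\ne\top$, and let $A'$ be its collapse. Let $\{p,y\}$ and $\{q,x\}$ be the upper arcs at its ends.
\begin{enumerate}
\item The arcs of $A'$ are obtained from those of $A$ by deleting these three arcs and adding the upper arc $\{p,q\}$.
\item The differential of $A$ is determined by $A'$ together with the order and the arcs of $A$.
\end{enumerate}
\end{lem}
\begin{proof}
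The pair $\{y,x\}$ is not an upper arc, because $\dim x<\dim y$. So we are in one of the three cases \eqref{eq:cases}. By Lemma \ref{lem:retract} and the uniqueness of $\bar h'$,
\begin{equation}\label{eq:hprime}
\bar h'a=\rho\bar ha+\zeta(a)\rho\bar hy.
\end{equation}

(1) For the lower arcs this holds because $P'=P\setminus\{y\}$. The proposed upper arcs are noncrossing, as in Lemma \ref{lem:nose}. So it suffices to show that their set of right ends is $\bar P'$, a set of size $n-1$.

In case (a), the proposed right ends form $\bar P\setminus\{y\}$. Since $\bar hy=0$, they are all killed by $\bar h'$, so they lie in $\bar P'$. Equality follows by counting.

In case (b), they form $(\bar P\setminus\{x,y\})\cup\{p\}$. Again $\bar hy=0$, so $\bar P'$ consists of $\bar P\setminus\{x,y\}$ and one more cell $a$. This cell lies in $\bar Q$ and satisfies $\rho\bar ha=0$. The positive map $\rho$ kills no cell but $y$, so $\bar ha$ is a multiple of $y$. By \eqref{eq:upper}, $a=p$.

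In case (c), they form $\bar P\setminus\{q\}$. Here $x,y\notin\bar P$, so $\rho\bar h=\bar h$, and hence $\bar P'\subseteq\bar P$. Also $\zeta(q)=1$, so $\bar h'q=\bar hy\ne0$ and $q\notin\bar P'$. Equality follows by counting.

(2) For a cell $a$ of $A'$ we have $da=\iota d'a-\zeta(a)dy$. Moreover $dy=x-u$ and $dx=du$. So it suffices to recover $u$ and $\zeta$. Let $T$ be the set of cells before $y$. Applying $\rho$ to the first line of \eqref{eq:upper} for the arc $\{q,x\}$ gives
\[u=-\pi_Td'q\ \text{ in cases (a) and (c)},\qquad u=\pi_T\bar h'q\ \text{ in case (b)}.\]
The functional $\zeta$ vanishes on cells $a\le x$. For $a>x$, we combine \eqref{eq:dprime} and \eqref{eq:hprime} with \eqref{eq:upper} for the arc $\{p,y\}$, and find
\[\zeta(a)=-\coef{d'a}p\ \text{ in cases (a) and (b)},\qquad \zeta(a)=\coef{\bar h'a}p\ \text{ in case (c)}.\]
As $\bar h'$ is determined by $A'$, we are done.
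\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
We claim that the arcs of $A$ form a single path from $\bot$ to $\top$. If $n\le1$, then $A\cong[n]$ and this is clear. If $n\ge2$, the lower arc whose right end comes first satisfies the hypothesis of Lemma \ref{lem:splice}. By induction the arcs of $A'$ form a single path, and the arcs of $A$ are obtained by replacing its step $p,q$ with $p,y,x,q$. This proves the claim.

The path begins with an upper arc and alternates between upper and lower arcs. Taking it as the curve order, we obtain a meander $M(A)$. By Lemma \ref{lem:arcs}(1) and its dual, dimension obeys the rules which define the index. Hence the two agree, and $M(A)$ is Sturm.

(1) The meander is an isomorphism invariant, because $h$ and $\bar h$ are unique. Conversely, suppose that $M(A)\cong M(B)$, and identify the cells of $A$ and $B$ accordingly. We may assume $n\ge2$. Collapse the same lower nose in both complexes. By Lemma \ref{lem:splice}(1) and induction, $A'\cong B'$. This isomorphism preserves the linear order, so it is the identity on cells. By Lemma \ref{lem:splice}(2), $A=B$.

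(2) For the removal of one nose, this is Lemma \ref{lem:splice}(1) or its dual. The maps $\iota$ and $\rho$ fix $\bot$ and $\top$. The general case follows by iteration.

(3) Define $h$ and $\bar h$ on $[m]\otimes A$ to vanish on the cells $e_j\otimes a$, and set
\begin{align*}
h(v_j\otimes a)&=(e_1+\dots+e_j)\otimes a+v_0\otimes ha,\\
\bar h(v_j\otimes a)&=(e_{j+1}+\dots+e_m)\otimes a+v_m\otimes\bar ha.
\end{align*}
The identities of Definition \ref{def:bounded} follow from $d(e_j\otimes a)=(v_j-v_{j-1})\otimes a-e_j\otimes da$. Put $a^{2j}=v_j\otimes a$ and $a^{2j-1}=e_j\otimes a$. Each pair of consecutive points in the line order of $C_mM(A)$ is then a generating relation of Steiner's order, so the two orders agree. The set $P$ for $[m]\otimes A$ consists of the odd copies and the copy $P^0$. The set $\bar P$ consists of the odd copies and $\bar P^{2m}$. These are, respectively, the left ends of the lower arcs and the right ends of the upper arcs of $C_mM(A)$. So the arcs agree as well.
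\end{proof}

\section{Folds}\label{sec:fold}

In this section we prove Theorem \ref{thm:fold}. Near a point of maximal index, the curve of a meander makes a zigzag across the line. We straighten the zigzag by interchanging two blocks of points, and show that the original meander is a reduction of the cylinder on the result (Lemma \ref{lem:unfold}). This gives part (1). For part (2) we straighten all such zigzags from left to right, arranging that each step affects only points before the next one. The successive cylinders then fit end to end inside a single long cylinder. To express this we use partial cylinders.

\begin{Def}
Let $T$ be a nonempty initial segment of a meander $W$. The \emph{fold} $F_TW$ is obtained from $C_1W$ by deleting $z^0$ and $z^1$ for all $z\notin T$.
\end{Def}

If these pairs are deleted in decreasing order of $z$, each is a nose when it is deleted. So $F_TW$ is a reduction of $C_1W$, and $F_{T'}W$ is a reduction of $F_TW$ whenever $T'\subseteq T$. From Definition \ref{def:cyl} we also have an isomorphism
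\begin{equation}\label{eq:long}
F_{Z^0}(C_mZ)\cong C_{m+1}Z,
\end{equation}
which identifies $(Z^0)^0$ with $Z^0$.

\begin{lem}\label{lem:commute}
Let $W'$ be a reduction of $W$. Let $T'$ and $T$ be nonempty initial segments of $W'$ and $W$, with $T'\subseteq T$. Then the subset $F_{T'}W'$ is a reduction of $F_TW$.
\end{lem}
\begin{proof}
It suffices to treat the case where $W'$ is obtained by removing one nose $a<b$, and $T'=T\cap W'$. If $T$ contains $a$ but not $b$, we may first replace $T$ by $T\setminus\{a\}$. If $T$ contains neither point, then $\{a^2,b^2\}$ is a nose of $F_TW$, and we remove it. If $T$ contains both and $\{a,b\}$ is a lower arc, then $a^2,a^1,a^0,b^0,b^1,b^2$ are consecutive on the curve. We remove the noses $\{a^j,b^j\}$ for $j=0,1,2$ in turn. For an upper arc we use the order $j=2,1,0$.
\end{proof}

\begin{Def}
A \emph{peak} is a point which is both the right end of an upper arc and the left end of a lower arc. A \emph{ridge} is a nonempty interval of the line order consisting of peaks.
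\end{Def}

In a Sturm meander of dimension $N\ge1$, every point of index $N$ is a peak.

Let $E=\{y_1<\dots<y_k\}$ be a ridge of $M$, with upper arcs $a_j<y_j$ and lower arcs $y_j<b_j$. Since arcs on the same side do not cross, the line order of $M$ has the form
\begin{equation}\label{eq:ridge}
L,\quad a_k\,U_k\ \cdots\ a_1\,U_1,\quad y_1\cdots y_k,\quad V_k\,b_k\ \cdots\ V_1\,b_1,\quad R.
\end{equation}
The capital letters denote possibly empty intervals. Each $U_j$ is a union of upper arcs, and each $V_j$ is a union of lower arcs.

\begin{lem}\label{lem:unfold}
Suppose that $M$ is Sturm, and that $L$ and $R$ are nonempty. Let $W$ have the line order
\[L,\quad V_k\,x_k\,U_k,\quad\dots,\quad V_1\,x_1\,U_1,\quad R,\]
and the curve order obtained from that of $M$ by contracting each triple $a_j,y_j,b_j$ to one point $x_j$.
\begin{enumerate}
\item $W$ is a Sturm meander. The index of $x_j$ is one less than that of $y_j$, and the other points keep their indices. A ridge of $M$ contained in $R$ is a ridge of $W$.
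\item Let $T=W\setminus R$. Then $M$ is isomorphic to a reduction of $F_TW$, in such a way that the points before $E$ lie in $T^0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first and last points are unchanged. The point $x_j$ inherits the lower arc at $a_j$ and the upper arc at $b_j$. Each $V_j$ is still an interval and a union of lower arcs. The other lower arcs of $W$ join points of the sequence $L,x_kU_k,\dots,x_1U_1,R$, which is ordered just as $L,a_kU_k,\dots,a_1U_1,R$ is in $M$. So the lower arcs do not cross, and each keeps its left and right end. The same argument applies to the upper arcs, using the intervals $U_j$ and the points $b_j$. Both $a_j$ and $b_j$ have index one less than $y_j$, so the stated indices obey the rules in $W$. All the claims follow.

(2) We remove noses from $F_TW$ in three stages.
\begin{itemize}
\item For $z\in L$, in increasing order, remove $\{z^1,z^2\}$.
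\item For each lower arc $\{a,b\}$ inside some $V_j$, remove $\{a^0,b^0\}$ and then $\{a^1,b^1\}$.
\item For each upper arc $\{a,b\}$ inside some $U_j$, remove $\{a^2,b^2\}$ and then $\{a^1,b^1\}$.
\end{itemize}
In the last two stages, we treat an arc only after all the arcs of the same kind which it encloses. Each pair is then consecutive in the line order when it is removed. It is also consecutive on the curve, as in the proof of Lemma \ref{lem:commute}, and it avoids the first and last points. What remains is
\[L^0,\quad x_k^0\,U_k^0\ \cdots\ x_1^0\,U_1^0,\quad x_1^1\cdots x_k^1,\quad V_k^2\,x_k^2\ \cdots\ V_1^2\,x_1^2,\quad R^2.\]
Identifying $(x_j^0,x_j^1,x_j^2)$ with $(a_j,y_j,b_j)$, we recover the line order \eqref{eq:ridge}. Every point of $W$ other than the $x_j$ has exactly one surviving copy. So the curve order is that of $W$ with each $x_j$ expanded into three points, of which $x_j^0$ carries the lower arc of $x_j$. This is the curve order of $M$.
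\end{proof}

The next lemma lets us keep the effect of this operation away from a later ridge.

\begin{lem}\label{lem:push}
Let $E<E'$ be disjoint ridges of a Sturm meander $M$ of dimension $N$. Then $M$ is a reduction of a Sturm meander $M^+$ of dimension $N$, all of whose new points lie immediately before $E'$, with the following properties. Peaks of $M$ remain peaks. There is a ridge $E''\supseteq E'$ containing all new points of index $N$. All lower arcs starting in $E$ end before $E''$.
\end{lem}
\begin{proof}
Let $y$ and $y'$ be the first points of $E$ and $E'$. The lower arcs $\{s,t\}$ with $y\le s<y'<t$ are nested, say $s_1<\dots<s_l<y'<t_l<\dots<t_1$ with $l\geq 0$. Immediately before $y'$, insert new points
\[w_l<\dots<w_1<w_1'<\dots<w_l'.\]
Replace each $\{s_i,t_i\}$ by the lower arc $\{s_i,w_i\}$, the upper arc $\{w_i,w_i'\}$, and the lower arc $\{w_i',t_i\}$.

The new upper arcs are nested and fill an interval, so they create no crossing. The new lower arcs do not cross each other. Any other lower arc either encloses all the $s_i$ and $t_i$, or lies on one side of the new points and encloses none of the $s_i$ and $t_i$. So $M^+$ is a meander. Removing the noses $\{w_i,w_i'\}$ for $i=1,\dots,l$ gives back $M$.

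The index of $w_i'$ equals that of $s_i$. The index of $w_i$ equals that of $t_i$, which is less than $N$. Each $w_i'$ is a peak, so we may take $E''=\{w_1',\dots,w_l'\}\cup E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fold}]
Suppose first that $N=1$. The indices along the curve are then $0,1,0,\dots$, so the curve always moves to the right. Thus $M\cong C_n(\ast)$, where $\ast$ is the one-point meander. This gives (2), and (1) follows from \eqref{eq:long} with $W=C_{n-1}(\ast)$. From now on let $N\ge2$.

(1) Let $E$ consist of one point of index $N$. Then $a_1$ and $b_1$ have index $N-1>0$, so neither is the first or the last point. Hence $L$ and $R$ are nonempty, and Lemma \ref{lem:unfold} applies. The meander $W$ has $2n-1$ points, and $F_TW$ is a reduction of $C_1W$.

(2) We prove the following statement by induction on $r$.
\begin{quote}
Let $M$ be a Sturm meander of dimension $\le N$ whose points of index $N$ are covered by at most $r$ ridges. Let $S$ be an initial segment containing no point of index $N$. Then $M$ is isomorphic to a reduction of some $C_mZ$, with $Z$ Sturm of dimension $<N$, in such a way that $S\subseteq Z^0$.
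\end{quote}
If there are no points of index $N$, take $Z=M$ and $m=0$. Otherwise, after merging, trimming and discarding ridges, we may assume that they are disjoint, say $E_1<\dots<E_r$, and that each begins with a point of index $N$. Then $S$ lies before $E_1$.

We are free to replace $M$ by a meander which reduces to it, provided these hypotheses persist. We do so twice. First add two new points at the beginning of both orders, and two at the end. They have indices $0$ and $1$. Removing the second and third points, and likewise the two points preceding the last, recovers $M$ up to isomorphism. After this enlargement, no arc joins $E_1$ to the first or the last point. Second, if $r\ge2$, apply Lemma \ref{lem:push} to $E_1<E_2$, and replace $E_2$ by the ridge $E''$.

In the decomposition \eqref{eq:ridge} for $E_1$, the intervals $L$ and $R$ are now nonempty, and $E_2,\dots,E_r\subseteq R$. Let $W$ and $T$ be as in Lemma \ref{lem:unfold}. The points of index $N$ in $W$ are covered by the $r-1$ ridges $E_2,\dots,E_r$, so none lies in $T$. By induction, $W$ is a reduction of some $C_mZ$ with $T\subseteq Z^0$. By Lemma \ref{lem:commute} and \eqref{eq:long}, $F_TW$ is a reduction of $C_{m+1}Z$ with $T^0\subseteq Z^0$. Finally, $M$ is a reduction of $F_TW$ with $S\subseteq T^0$. This completes the induction.
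\end{proof}

\appendix

\section{Retracts of Steiner complexes}\label{sec:app}

The following was used in Lemma \ref{lem:retract}. We claim no novelty for it. Its first step is the classical structure theory of nonnegative idempotent matrices.

\begin{lem}\label{lem:app}
Let $i:A\to B$ and $r:B\to A$ be morphisms of complexes with $ri=\id$. If $B$ is a finite strong Steiner complex, then so is $A$.
\end{lem}
\begin{proof}
\emph{The basis.} The positive chains generate $A$, because $r$ is surjective. Each is a sum of indecomposable positive chains, because $i$ is injective. Let $a$ be indecomposable. Since $a=\sum_b\coef{ia}b\,r(b)$, exactly one cell $w(a)$ occurring in $ia$ is not killed by $r$. It has coefficient $1$, and $r(w(a))=a$. If $w(a)$ occurs in $ia'$ with $a'$ indecomposable, then $w(a)=w(a')$, and so $a=a'$. Hence the indecomposables are linearly independent, and form a finite basis. Vertices have augmentation $1$, as $\varepsilon(a)=\varepsilon(w(a))$.

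\emph{The order.} For a set $T$ of cells of $B$, we have $r\pi_Ti=\pi_{w^{-1}T}$. By Observation \ref{obs:basic}(1), $w^{-1}T$ is therefore downward closed whenever $T$ is. So the injection $w$ is monotone, and Steiner's preorder on $A$ is a partial order.

\emph{Unitality.} Let $a$ be a cell of dimension $n\geq 1$, and put $a_k^\pm=(d^\pm)^{n-k}a$. A \emph{table} for $a$ is a family of positive chains $x_k^\pm$, for $0\le k\le n$, with
\[x_n^\pm=a,\qquad dx_{k+1}^\pm=x_k^+-x_k^-,\qquad\varepsilon(x_0^\pm)=1.\]
One table is $x_k^\pm=r((d^\pm)^{n-k}w(a))$. Suppose that we have a table with $x_j^\pm=a_j^\pm$ for all $j>k$, where $k<n$. Then $x_k^\pm=a_k^\pm+c$ for a positive chain $c$.

If $k>0$, we improve the table. Let $T$ be the set of cells strictly below $a$. Then $a_k^-$ is supported in $T$ and $a_k^+$ in $T^c$. Write $c'=\pi_Tc$ and $c''=\pi_{T^c}c$, and put
\begin{align*}
z^-&=x_{k-1}^-+dc'=x_{k-1}^+-d(c''+a_k^+),\\
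z^+&=x_{k-1}^-+d(c'+a_k^-)=x_{k-1}^+-dc''.
\end{align*}
As $T$ is downward closed, the first expression in each line has nonnegative coefficients on $T^c$, and the second has nonnegative coefficients on $T$. So $z^\pm$ are positive. Replacing $x_k^\pm$ by $a_k^\pm$ and $x_{k-1}^\pm$ by $z^\pm$ gives a table with $x_j^\pm=a_j^\pm$ for all $j\ge k$.

We may thus assume $k=0$. Then $\varepsilon(a_0^-)=\varepsilon(a_0^+)=1-\varepsilon(c)\le1$. Since $A$ embeds in $B$, it has no nonzero positive cycle of positive degree. From $da_{j+1}^\pm=a_j^+-a_j^-$ it follows, by descending induction, that $a_j^-$ and $a_j^+$ are never both zero. Hence $\varepsilon(a_0^\pm)=1$.
\end{proof}

\end{document}
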